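\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\newtheorem{fcor}[fthm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\ga}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\gu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
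\newcommand{\so}{\mathfrak{so}}
\newcommand{\gsp}{\mathfrak{sp}}
\newcommand{\cO}{\mathcal O}
\newcommand{\sE}{\mathsf E}
\newcommand{\tA}{\mathsf A}
\newcommand{\tD}{\mathsf D}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\Wedge}{{\textstyle\bigwedge}}

\title{A graded form of Kostant's $\rho$-decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kostant's $\rho$-decomposition identifies the exterior algebra of a reductive Lie algebra of rank $n$ with $2^n$ copies of $\End V_\rho$, but forgets the degrees. We find its graded form for all classical Lie algebras. The module $\End V_\rho$ splits into summands indexed by cup diagrams, and each summand occurs with the Poincar\'e polynomial of an explicit product of $n$ odd spheres, up to a shift. We extend the decomposition to the syzygies of determinantal rings, and obtain closed formulas for the total Betti numbers of rank varieties of square, symmetric and skew-symmetric matrices.
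\end{abstract}

\section*{Introduction}

Let $\g$ be a complex reductive Lie algebra of rank $n$ with exponents $e_1,\ldots,e_n$. Kostant~\cite{Kos97} showed that
\begin{equation}\label{eqn:rho}
\Wedge\g\cong(\End V_\rho)^{\oplus 2^n}
\end{equation}
as ungraded $\g$-modules, where $V_\rho$ is the simple module whose highest weight is half the sum of the positive roots. It is an old problem to describe the graded multiplicities
\[
P_M(u):=\sum_i u^i\dim\Hom_\g(M,\Wedge^i\g)
\]
of the simple modules $M$; see~\cite{Sta84,Ste87,Ree97}. The Hopf--Koszul--Samelson theorem gives $P_\C(u)=\prod_i(1+u^{2e_i+1})$. At the other extreme, the module of highest weight $2\rho$ has $P_M(u)=u^{(\dim\g-n)/2}(1+u)^n$. These two cases already show that the factor $2^n$ in~\eqref{eqn:rho} cannot be replaced by one polynomial valid for all $M$.

Between the two extremes, formulas that exhibit $n$ binomial factors have been found for particular families. They include Stembridge's first layer formulas for $\gl_n$~\cite{Ste87}, Reeder's formulas for certain weights near $2\rho$~\cite{Ree97}, and Bazlov's formula for the adjoint module~\cite{Baz01}; see also~\cite{DPP15} and, for small modules, \cite{DT22}. For classical $\g$, one can also write any $P_M(u)$ as a sum of branching multiplicities from a general linear group. Such sums display neither the binomial factors nor the module $V_\rho$.

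The purpose of this paper is to put the degrees into~\eqref{eqn:rho} for every classical Lie algebra and every $M$.

The answer is phrased in terms of arcs drawn over the points $1,\ldots,m$. A \emph{diagram of type $\tA$} is a noncrossing perfect matching, all of whose arcs are called \emph{plain}. A \emph{diagram of type $\tD$} is a noncrossing matching with at most one unmatched point, called \emph{free}, in which each arc is either plain or \emph{marked}. We require that the free point and the marked arcs lie under no arc, and that all marked arcs lie to the left of the free point. We attach diagrams to $\g$ as follows:
\[
\begin{array}{c|ccc}
\g&\gl_n&\so_{2n+1},\ \gsp_{2n}&\so_{2n}\ (n\ge2)\\\hline
(\text{type},m)&(\tA,2n)&(\tD,2n)&(\tD,2n-1)
\end{array}
\]
The \emph{degree} of an arc $i<j$ is $j-i$ if it is plain and $j+i$ if it is marked. The degree of a free point $j$ is $j$. Every diagram $\pi$ for $\g$ thus has $n$ degrees $d_1,\ldots,d_n$, all of them odd. Put
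\[
\La_\pi(u):=u^{(\dim\g-d_1-\cdots-d_n)/2}\prod_{s=1}^n(1+u^{d_s}).
\]

\begin{fthm}[$\doteq$ Theorems~\ref{thm:W} and~\ref{thm:ext}]\label{fthm:main}
Let $\g$ be classical. There are $\g$-modules $W_\pi$, indexed by the diagrams for $\g$, such that
\[
\bigoplus_\pi W_\pi\cong\End V_\rho
\qquad\text{and}\qquad
\sum_i u^i\,[\Wedge^i\g]=\sum_\pi\La_\pi(u)\,[W_\pi].
\]
Hence $P_M(u)$ is a sum of exactly $[\End V_\rho:M]$ of the products $\La_\pi(u)$. In particular, it is a single such product whenever $M$ occurs once in $\End V_\rho$.
\end{fthm}

The modules $W_\pi$ that we construct are determined by a unitriangular system of equations in restricted Schur modules. The point of the theorem is that the solution consists of actual modules, and that only diagrams with $n$ binomial factors occur. We prove this by reading the branching multiplicities in the parabolic category $\cO$ of a second Lie algebra.

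Theorem~\ref{fthm:main} shows that the two examples above bound all the others.

\begin{fcor}[$\doteq$ Corollary~\ref{cor:bounds}]
For classical $\g$, a simple module $M$, and $u>0$, we have
\[
[\End V_\rho:M]\,u^{(\dim\g-n)/2}(1+u)^n\ \le\ P_M(u)\ \le\ [\End V_\rho:M]\prod_{i=1}^n(1+u^{2e_i+1}).
\]
\end{fcor}

The exterior algebra is the module of all syzygies of the origin, that is, of the variety of matrices of rank zero. Our decomposition holds in every rank (Theorem~\ref{thm:syz}), and~\eqref{eqn:rho} itself extends as follows.

\begin{fthm}[$\doteq$ Theorems~\ref{thm:gen} and~\ref{thm:pf}]\label{fthm:det}
Let $S$ be the coordinate ring of a space of matrices, and let $R$ be that of a rank variety in it.
\begin{enumerate}
\item For $n\times n$ matrices of rank at most $r<n$, put $k=n-r$. Let $\alpha$ be the partition with parts $k-1,\ldots,1,0$ and $r$ further parts equal to $\lfloor k/2\rfloor$. Under conjugation by $\GL(n)$, we have
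\[
\Tor^S_\bullet(R,\C)\cong(\End S_\alpha\C^n)^{\oplus2^{k}}.
\]
\item For skew-symmetric $2n\times2n$ matrices of rank at most $2p<2n$, let $V_\delta$ be the simple $\SO(2n)$-module of highest weight $\delta=(n-p-1,\ldots,1,0,\ldots,0)$. Then
\[
\Tor^S_\bullet(R,\C)\cong(\End V_\delta)^{\oplus2^{n-p}}.
\]
\end{enumerate}
\end{fthm}

For instance, the Betti numbers of the Segre variety $\mathbb P^4\times\mathbb P^4$ add up to $2^4\cdot175^2$, and those of the Grassmannian $\mathrm{Gr}(2,8)$ add up to $2^3\cdot160^2$. Proposition~\ref{prop:total} evaluates the corresponding sum for all symmetric and skew-symmetric rank varieties.

The closest earlier work is that of Rhoades and Skandera~\cite{RS05,RS06}, who expand products of complementary Jacobi--Trudi minors in Schur positive Temperley--Lieb immanants. The general linear case of Theorem~\ref{thm:W} can also be extracted from their results, and the use of an alternating sign vector in Theorem~\ref{thm:gen} follows Lam, Postnikov and Pylyavskyy~\cite{LPP07}. To our knowledge, the orthogonal and symplectic cases are new, as are the consequences for $\Wedge\g$ and for syzygies in all types. We take the determinantal resolutions from~\cite{Las78,JPW81}; their relation with category $\cO$ is developed in~\cite{EH04}. The determinant splitting in \S\ref{subsec:total} is a known device; compare~\cite{CK09}, and see~\cite{GKT02} for a related product formula in Lie algebra homology.

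Our results have two limitations. We prove nothing about the exceptional Lie algebras. Moreover, the numbers $[W_\pi:M]$ are given here by a representation-theoretic construction and by a recursion, but not by a count of tableaux (see Remark~\ref{rem:rec}).

The text has four sections. Section~\ref{sec:prelim} collects what we need about cup diagrams, category $\cO$ and determinantal resolutions. Section~\ref{sec:pos} gives two sources of positive expansions. In Section~\ref{sec:W}, we construct the modules $W_\pi$ and work out an example. Section~\ref{sec:cons} derives the statements above.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$, and representations of algebraic groups are rational. We write $[M]$ for the class of a module and $[M:M']$ for a composition multiplicity. A general reference for Schur functors and resolutions is~\cite{Wey03}.

\subsection{Partitions}

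Let $\la'$ denote the conjugate of a partition $\la$, and let $S_\la$ be the Schur functor. If $\la=(a_1,\ldots,a_s\mid b_1,\ldots,b_s)$ in Frobenius notation has at most $l$ parts, then
\begin{equation}\label{eqn:frob}
\{\la_i-i\}_{1\le i\le l}=\{a_1,\ldots,a_s\}\cup\{-1-b\mid 0\le b<l,\ b\ne b_1,\ldots,b_s\};
\end{equation}
see~\cite[I.1]{Mac95}. We also use the Cauchy formula
\begin{equation}\label{eqn:cauchy}
\Wedge(V\otimes U)\cong\bigoplus_\la S_\la V\otimes S_{\la'}U.
\end{equation}

\subsection{Sign vectors and cup diagrams}

Fix $k\ge1$. In type $\tA$, set $m=2k$, and let $\sE\subset\{\pm1\}^m$ consist of the vectors with $k$ entries of each sign. In type $\tD$, set $m=k$ and $\sE=\{\pm1\}^m$. The \emph{height} of $\ep\in\sE$ is $\hgt\ep:=\sum_jj\ep_j$.

\begin{defn}\label{def:cup}
Let $\nu\in\sE$. Read $+$ as an opening bracket and $-$ as a closing bracket, and join matching brackets by plain arcs. The remaining signs form a word $-\cdots-+\cdots+$. In type $\tD$, join the first remaining minus sign to the second by a marked arc, the third to the fourth, and so on. Points on no arc are \emph{free}, and $\nu$ is \emph{full} if it has at most one free point.

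Let $C(\nu)\subset\sE$ be the set of vectors obtained from $\nu$ by changing the signs at both ends of some of its arcs. Let $\mathbf 1_\nu$ be the indicator function of $C(\nu)$. A function on $\sE$ is \emph{positive} if it lies in $\sum_\nu\Z_{\ge0}\mathbf 1_\nu$.
\end{defn}

\begin{lem}\label{lem:cup}
\begin{enumerate}
\item The ends of an arc have opposite parities, and the $s$-th free point is congruent to $s$ modulo $2$.
\item The functions $\mathbf 1_\nu$ are linearly independent.
\end{enumerate}
\end{lem}

\begin{proof}
The arcs do not cross, and none passes over a free point. Hence the points under an arc are matched among themselves. So are the points before the first free point, and those between consecutive free points. This gives~(1). Changing the signs of $\nu$ along an arc raises the height, so $\nu$ is the unique lowest element of $C(\nu)$. This gives~(2).
\end{proof}

A diagram $\pi$, as defined in the introduction, determines a full vector once a sign is chosen at its free point, if there is one: put $(+,-)$ on the plain arcs and $(-,-)$ on the marked arcs. Definition~\ref{def:cup} recovers $\pi$ from this vector, and every full vector arises in this way. We set
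\[
C(\pi):=\{\ep\in\sE\mid \ep_i=-\ep_j\text{ on plain arcs},\ \ep_i=\ep_j\text{ on marked arcs}\}.
\]
If $m$ is even, then $C(\pi)=C(\nu)$ for the full vector $\nu$ attached to $\pi$. If $m$ is odd, there are two such vectors $\nu,\bar\nu$, and
\begin{equation}\label{eqn:pair}
C(\pi)=C(\nu)\sqcup C(\bar\nu),\qquad C(\bar\nu)=-C(\nu).
\end{equation}

\begin{lem}\label{lem:full}
Let $f$ be a positive function with $f(-\ep)=f(\ep)$ for all $\ep\in\sE$. Then there are unique integers $m_\pi\ge0$ such that
\[
f(\ep)=\sum_{\pi:\ \ep\in C(\pi)}m_\pi\qquad(\ep\in\sE).
\]
\end{lem}

\begin{proof}
Write $f=\sum_\nu m_\nu\mathbf 1_\nu$. Let $\phi(\ep)=\sum_j\phi_j\ep_j$ be the linear form $\hgt\ep$ in type $\tA$, and $\ep_2+\ep_4+\cdots$ in type $\tD$. A coordinate lying on an arc has mean zero over $C(\nu)$. Since $f$ is even, we get
\[
0=\sum_\ep f(\ep)\phi(\ep)=\sum_\nu m_\nu\,|C(\nu)|\sum_{j\text{ free}}\phi_j\nu_j.
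\]
In type $\tA$, the free points carry some minus signs followed by equally many plus signs. In type $\tD$, all free points after the first carry a plus sign, and the even ones are the second, the fourth, and so on, by Lemma~\ref{lem:cup}(1). In both types the inner sum is therefore zero if $\nu$ is full and positive otherwise. Hence $m_\nu=0$ unless $\nu$ is full.

If $m$ is odd, then~\eqref{eqn:pair}, the evenness of $f$ and Lemma~\ref{lem:cup}(2) give $m_\nu=m_{\bar\nu}$. Uniqueness also follows from Lemma~\ref{lem:cup}(2).
\end{proof}

\subsection{The parabolic category $\cO$}\label{subsec:O}

Let $(\ga,\fl)$ be $(\gl_{2k},\gl_k\oplus\gl_k)$ in type $\tA$ and $(\so_{2k},\gl_k)$ in type $\tD$. We have $\ga=\gu^-\oplus\fl\oplus\gu$ with $\gu^-$ and $\gu$ abelian. Let $\cO$ be the parabolic category for $\fl\oplus\gu$, and let $\varrho$ be half the sum of the positive roots of $\ga$. We write $F(\mu)$ for the finite-dimensional simple $\fl$-module of highest weight $\mu$.

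Call a weight $\xi$ \emph{admissible} if, within each factor $\gl_k$ of $\fl$, its coordinates decrease strictly with integer differences. In that case, let $N(\xi)$ be the parabolic Verma module induced from $F(\xi-\varrho)$. Let $L(\xi)$ be its simple quotient, and $P(\xi)$ the projective cover of $L(\xi)$. We use the following facts from~\cite[Chapter~9]{Hum08}.
\begin{itemize}
\item If $[N(\xi):L(\xi')]\ne0$, then $\xi$ and $\xi'$ are conjugate under the Weyl group.
\item The module $P(\xi')$ has a filtration by parabolic Verma modules in which $N(\xi)$ occurs $[N(\xi):L(\xi')]$ times (BGG reciprocity).
\item Tensoring with a finite-dimensional module in $\cO$ preserves projectivity.
\end{itemize}

Fix numbers $x_1<\cdots<x_m$. In type $\tA$, they are to be integers. In type $\tD$, they are to be positive and either all in $\Z$ or all in $\frac12+\Z$. Each $\ep\in\sE$ defines an admissible weight $\xi(\ep)$. In type $\tA$, its two groups of coordinates are $\{x_j\mid\ep_j=+\}$ and $\{x_j\mid\ep_j=-\}$. In type $\tD$, its coordinates are $\{\ep_jx_j\}_j$. These weights are regular and integral.

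\begin{thm}[\cite{LS81,Boe88}; in this form, \cite{BS11,LS13,ES16}]\label{thm:KL}
The composition factors of $N(\xi(\ep))$ are the modules $L(\xi(\nu))$ with $\ep\in C(\nu)$, each occurring once.
\end{thm}

By the translation principle, this statement is independent of the $x_j$. For $k=1$ in type $\tD$, we have $\ga=\fl$ and it is trivial.

\subsection{Koszul and determinantal resolutions}\label{subsec:res}

We consider four cases. Each consists of a group $H$, a polynomial ring $S$ with a quotient $R$, a type and a number $k$, and $H$-modules $T(\ep)$ for $\ep\in\sE$. We also specify monomials $w_0,\ldots,w_m$ in $t$ and $q^{1/2}$.

\smallskip\noindent
\textbf{(G)} Let $\dim V=n$, $H=\GL(V)$ and $S=\Sym(V\otimes V^*)$. For $0\le r<n$, let $R$ be the quotient by the minors of size $r+1$. The type is $\tA$, and $k=n-r$. Let $k-a_1<\cdots<k-a_s$ be the positions of the minus signs in the first half of $\ep$. Let $k+1+b_1>\cdots>k+1+b_s$ be the positions of the plus signs in the second half. Put
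\[
\la=(a_\bullet\mid b_\bullet+r),\qquad\mu=(b_\bullet\mid a_\bullet+r),\qquad T(\ep)=S_\la V\otimes S_\mu V^*.
\]
Set $w_j=(tq)^j$ for $1\le j\le k$, $w_j=(tq)^jq^r$ for $j>k$, and $w_0=(w_1\cdots w_k)^{-1}$.

\smallskip
In the other three cases, the type is $\tD$, $\dim V=N$, $w_0=1$ and $T(\ep)=S_\la V$. We write $j_1>\cdots>j_s$ for the positions of the plus signs of $\ep$.

\smallskip\noindent
\textbf{(P)} Let $H=\SO(V)$ and $S=\Sym(\Wedge^2V)$. For $0\le2p\le N-2$, let $R$ be the quotient by the Pfaffians of size $2p+2$. Put $c=p+1$, $k=N+1-2c$, $\la=(j_\bullet-1\mid j_\bullet+2c-2)$ and $w_j=t^jq^{j+p}$.

\smallskip\noindent
\textbf{(S)} Let $H=\SO(V)$ and $S=\Sym(S^2V)$. For $1\le r<N$, let $R$ be the quotient by the minors of size $r+1$. Put $c=r/2$, and define $k$ and $\la$ in terms of $c$ as in~(P). Set $w_j=t^{j-1}q^{j-1+c}$.

\smallskip\noindent
\textbf{(C)} Let $N$ be even, $H=\Sp(V)$, $S=\Sym(S^2V)$ and $R=\C$. Put $k=N$, $\la=(j_\bullet\mid j_\bullet-1)$ and $w_j=(tq)^j$.

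\begin{thm}[{\cite{Las78,JPW81}; see \cite[\S\S2.3, 6.1, 6.3, 6.4]{Wey03}}]\label{thm:res}
In each of the four cases,
\[
\sum_{i,d}t^iq^d\,[\Tor^S_i(R,\C)_d]=w_0\sum_\ep\,[T(\ep)]\prod_{j:\ \ep_j=+}w_j.
\]
The sum runs over $\sE$, except in case \textup{(S)}, where only the vectors with an even number of plus signs are taken.
\end{thm}

When $R=\C$, this is the classical decomposition of $\Wedge(V\otimes V^*)$, $\Wedge(\Wedge^2V)$ or $\Wedge(S^2V)$.

We record the coordinates of these partitions; all the formulas below are instances of~\eqref{eqn:frob}. In case~(G), put $x_j=j-k-1$ for $j\le k$ and $x_j=j-k-1+r$ for $j>k$. Let $\kappa$ be the complement of $\mu$ in the rectangle with $n$ rows and $k$ columns, so that $\kappa'_i=n-\mu'_{k+1-i}$. Then
\begin{equation}\label{eqn:G}
\begin{gathered}
T(\ep)\cong S_\la V\otimes S_\kappa V\otimes(\det V)^{-k},\\
\{\la'_i-i\}_{i\le k}=\{x_j\mid\ep_j=+\},\qquad\{\kappa'_i-i\}_{i\le k}=\{x_j\mid\ep_j=-\}.
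\end{gathered}
\end{equation}
In cases~(P) and~(S), put $x_j=j-1+c$. Then
\begin{align}
\{\la'_i-i+1-c\}_{i\le k}&=\{\ep_jx_j\}_j,\label{eqn:Pcol}\\
\{\la_i-i+c\}_{i\le N}&=\{\ep_jx_j\}_j\cup\{c-1,c-2,\ldots,1-c\},\label{eqn:Prow}
\end{align}
where the last set has $2c-1$ elements. In case~(C), put $x_j=j$. Then
\begin{equation}\label{eqn:C}
\{\la_i-i\}_{i\le N}=\{\ep_jx_j\}_j.
\end{equation}

\begin{lem}\label{lem:even}
In each case, $T(-\ep)\cong T(\ep)$ as $H$-modules.
\end{lem}

\begin{proof}
In case~(G), negating $\ep$ exchanges $\la$ and $\kappa$ in~\eqref{eqn:G}. In the other cases, \eqref{eqn:Prow} and~\eqref{eqn:C} show that $T(-\ep)$ is $S_\la V^*$ tensored with a power of the determinant. On $H$, the determinant is trivial and $V^*\cong V$.
\end{proof}

\section{Branching multiplicities and their interpretation}\label{sec:pos}

This section produces positive functions in two ways. The first uses projective objects of $\cO$ and applies to the cases (G), (P) and (S). The second uses an exact functor and applies to the case (C). The notation is that of \S\ref{subsec:O}.

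\subsection*{Restriction to the Levi subalgebra}

Define an admissible weight by
\[
\xi_0:=\begin{cases}
(-1,\ldots,-k;\,-1,\ldots,-k)&\text{in type }\tA,\\
(\frac{k-1}2,\frac{k-3}2,\ldots,\frac{1-k}2)&\text{in type }\tD.
\end{cases}
\]
The $\fl$-module $F(\xi_0-\varrho)$ is one-dimensional. We use $N(\xi_0)$ in the way that the Steinberg module is used in modular representation theory.

\begin{lem}\label{lem:St}
The module $N(\xi_0)$ is projective in $\cO$.
\end{lem}

\begin{proof}
Let $\xi$ be an admissible Weyl group conjugate of $\xi_0$. In type $\tA$, each coordinate value occurs twice, so it occurs once in each group of coordinates of $\xi$. In type $\tD$, each nonzero absolute value occurs twice, so it occurs in $\xi$ once with each sign. Thus $\xi=\xi_0$ in both types, and BGG reciprocity gives $P(\xi_0)=N(\xi_0)$.
\end{proof}

\begin{prop}\label{prop:levi}
Let $E$ be a finite-dimensional $\ga$-module in $\cO$. Then
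\[
f_E(\ep):=[E|_\fl:F(\xi(\ep)-\xi_0)]
\]
is a positive function. The coefficient of $\mathbf 1_\nu$ in $f_E$ is the multiplicity of $P(\xi(\nu))$ as a direct summand of $N(\xi_0)\otimes E$.
\end{prop}

\begin{proof}
By the tensor identity, $N(\xi_0)\otimes E$ is induced from the $(\fl\oplus\gu)$-module $F(\xi_0-\varrho)\otimes E$. It therefore has a filtration by parabolic Verma modules in which $N(\xi_0+\mu)$ occurs $[E|_\fl:F(\mu)]$ times. In particular, $N(\xi(\ep))$ occurs $f_E(\ep)$ times.

By Lemma~\ref{lem:St}, the module $N(\xi_0)\otimes E$ is also a direct sum of modules $P(\xi)$. BGG reciprocity and Theorem~\ref{thm:KL} show that $N(\xi(\ep))$ occurs $\mathbf 1_\nu(\ep)$ times in $P(\xi(\nu))$, and does not occur in any $P(\xi)$ that is not of this form. The multiplicities in such a filtration are determined by the character, so the two counts agree.
\end{proof}

\subsection*{Restriction to the symplectic group}

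Suppose that the type is $\tD$, that $k$ is even, and that the $x_j$ are integers. Write $\fl=\gl(V)$. The functor in the next proof takes the isotropy representation of a highest weight module, in the sense of~\cite{Vog91,Yam01}.

\begin{prop}\label{prop:fibre}
For every simple $\Sp(V)$-module $M$, the function
\[
\ep\longmapsto[F(\xi(\ep)-\varrho)|_{\Sp(V)}:M]
\]
is positive.
\end{prop}

\begin{proof}
Let $Q\in\cO$ have all its weights in $\Z^k$. Then $Q$ is finitely generated over $U(\gu^-)=\Sym(\gu^-)$, and the action of $\fl$ integrates to a compatible action of $\GL(V)$. Thus $Q$ is an equivariant coherent sheaf on $(\gu^-)^*\cong\Wedge^2V$.

The nondegenerate elements of $\Wedge^2V$ form an open orbit, and we may choose a point $\omega$ of it with stabilizer $\Sp(V)$. By generic freeness and homogeneity, $Q$ is locally free on this orbit. Hence the fibre $\Phi(Q)$ at $\omega$ is an exact functor with values in finite-dimensional $\Sp(V)$-modules.

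Since $N(\xi)=\Sym(\gu^-)\otimes F(\xi-\varrho)$, we have $\Phi(N(\xi))=F(\xi-\varrho)$. By Theorem~\ref{thm:KL}, the function in question is $\sum_\nu[\Phi(L(\xi(\nu))):M]\,\mathbf 1_\nu$.
\end{proof}

\section{Construction of the modules $W_\pi$}\label{sec:W}

We return to the four cases of \S\ref{subsec:res}, with the numbers $x_j$ chosen there.

\begin{thm}\label{thm:W}
In each case there are finite-dimensional $H$-modules $W_\pi$, indexed by the diagrams on $m$ points and unique up to isomorphism, such that
\begin{equation}\label{eqn:W}
T(\ep)\cong\bigoplus_{\pi:\ \ep\in C(\pi)}W_\pi\qquad(\ep\in\sE).
\end{equation}
\end{thm}

\begin{proof}
Fix a simple $H$-module $M$, and set $f(\ep):=[T(\ep):M]$. This function is even by Lemma~\ref{lem:even}. If it is positive, then Lemma~\ref{lem:full} provides unique integers $m_\pi(M)\ge0$, and $W_\pi:=\bigoplus_MM^{\oplus m_\pi(M)}$ is as required. It remains to prove positivity.

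\smallskip\noindent\emph{Case \textup{(G)}.}
Let $U_1,U_2$ have dimension $k$, and consider the $\gl(U_1\oplus U_2)$-module
\[
E:=\Hom_H\bigl(M,\ \Wedge(V\otimes(U_1\oplus U_2))\otimes(\det V)^{-k}\bigr).
\]
By~\eqref{eqn:cauchy} and the first line of~\eqref{eqn:G}, the $\fl$-module $S_{\la'}U_1\otimes S_{\kappa'}U_2$ occurs $f(\ep)$ times in $E$. The second line of~\eqref{eqn:G} says that $(\la';\kappa')+\xi_0=\xi(\ep)$. Hence $f=f_E$, and Proposition~\ref{prop:levi} applies.

\smallskip\noindent\emph{Cases \textup{(P)} and \textup{(S)}.}
Let $\dim U=k$. The space $\Wedge(V\otimes U)$ is the spin module of the orthogonal space $V\otimes(U\oplus U^*)$. It thus carries commuting actions of $H$ and $\ga=\so(U\oplus U^*)$, and $\fl=\gl(U)$ acts by the natural action twisted by $-\frac N2\operatorname{tr}$; see~\cite{How95}. Put
\[
E:=\Hom_H\bigl(M,\Wedge(V\otimes U)\bigr).
\]
By~\eqref{eqn:cauchy}, the $\fl$-module of highest weight $(\la'_i-\frac N2)_{i\le k}$ occurs $f(\ep)$ times in $E$. Adding $\xi_0$ to this weight gives the coordinates
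\[
\la'_i-i+\tfrac{k+1-N}2=\la'_i-i+1-c.
\]
These are the coordinates of $\xi(\ep)$ by~\eqref{eqn:Pcol}. Again $f=f_E$, and Proposition~\ref{prop:levi} applies.

\smallskip\noindent\emph{Case \textup{(C)}.}
Here $\varrho=(N-1,\ldots,0)$, so~\eqref{eqn:C} gives $F(\xi(\ep)-\varrho)=S_\la V\otimes(\det V)^{-N}$. Its restriction to $H$ is $T(\ep)$, and Proposition~\ref{prop:fibre} applies.
\end{proof}

\begin{rem}\label{rem:rec}
Let $\nu_\pi$ be the lowest element of $C(\pi)$. Then~\eqref{eqn:W} gives
\[
[W_\pi]=[T(\nu_\pi)]-\sum_{\pi'\ne\pi,\ \nu_\pi\in C(\pi')}[W_{\pi'}],
\]
and $\hgt\nu_{\pi'}<\hgt\nu_\pi$ for every term of the sum. This computes the $W_\pi$ recursively. In case~(G), the system~\eqref{eqn:W} has the form of the expansion in Temperley--Lieb immanants~\cite{RS05}, whose Schur coefficients have a tableau description due to Nguyen and Pylyavskyy~\cite{NP24}. We do not know such a description in the other cases.
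\end{rem}

\begin{ex}[$\g=\gsp_4$]\label{ex:sp4}
Consider case~(C) with $N=4$. A star indicates a marked arc, and $V_{ab}$ is the simple module of highest weight $(a,b)$. The recursion gives the following table.
\[
\begin{array}{l|l|l}
\pi&\La_\pi(u)&W_\pi\\\hline
(12)^*(34)^*&(1+u^3)(1+u^7)&V_{00}\\
(12)(34)^*&u(1+u)(1+u^7)&V_{20}\\
(14)^*(23)&u^2(1+u)(1+u^5)&V_{31}\\
(12)^*(34)&u^3(1+u)(1+u^3)&V_{40}\\
(14)(23)&u^3(1+u)(1+u^3)&V_{33}\oplus V_{22}\oplus V_{11}\\
(12)(34)&u^4(1+u)^2&V_{42}\oplus V_{31}\oplus V_{20}
\end{array}
\]
The dimensions add up to $1+10+35+35+49+126=16^2$. The two rows containing the adjoint module $V_{20}$ add up to $(1+u)(1+u^3)(u+u^5)$, in agreement with~\cite{Baz01}.
\end{ex}

\section{Consequences}\label{sec:cons}

Below, $W_\pi$ always denotes the module of Theorem~\ref{thm:W}.

\subsection{Graded multiplicities}

\begin{thm}\label{thm:syz}
In cases \textup{(G)}, \textup{(P)} and \textup{(C)}, we have
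\begin{multline*}
\sum_{i,d}t^iq^d\,[\Tor^S_i(R,\C)_d]\\
=w_0\sum_\pi[W_\pi]\prod_{(i,j)\text{ plain}}(w_i+w_j)\prod_{(i,j)\text{ marked}}(1+w_iw_j)\prod_{j\text{ free}}(1+w_j).
\end{multline*}
In case \textup{(S)}, the same holds if only the terms of even degree in $w_1,\ldots,w_m$ are kept.
\end{thm}

\begin{proof}
Insert~\eqref{eqn:W} into Theorem~\ref{thm:res}. The displayed product is the sum of $\prod_{\ep_j=+}w_j$ over $\ep\in C(\pi)$.
\end{proof}

\begin{thm}\label{thm:ext}
For classical $\g$, we have
\[
\sum_iu^i\,[\Wedge^i\g]=\sum_\pi\La_\pi(u)[W_\pi]\qquad\text{and}\qquad\bigoplus_\pi W_\pi\cong\End V_\rho.
\]
\end{thm}

\begin{proof}
We use case~(G) with $r=0$ for $\gl_n$, case~(P) with $p=0$ for $\so_N$, and case~(C) for $\gsp_N$. The number of points is $2n$, $N-1$ and $N$, respectively. In each case $\Tor_i^S(R,\C)=\Wedge^i\g$ lies in degree $i$, and $w_j=u^j$ for $j\ge1$, where $u=tq$.

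By Theorem~\ref{thm:syz}, the coefficient of $[W_\pi]$ is a power of $u$ times $\prod_s(1+u^{d_s})$. The summand $T(\ep)$ has degree $\frac12(\dim\g+\hgt\ep)$, and $C(\pi)=-C(\pi)$. Hence this coefficient is symmetric about $\frac12\dim\g$, so it equals $\La_\pi(u)$. The second assertion follows by setting $u=1$ and comparing with~\eqref{eqn:rho}.
\end{proof}

\begin{lem}\label{lem:dom}
The degrees of a diagram for $\g$ can be numbered so that $1\le d_s\le2e_s+1$ for all $s$.
\end{lem}

\begin{proof}
The numbers $2e_s+1$ are $2s-1$ for $\gl_n$, and $4s-1$ for $\so_{2n+1}$ and $\gsp_{2n}$. For $\so_{2n}$, they are $4s-1$ for $s<n$, together with $2n-1$.

Order the arcs by their right ends, and let $(i,j)$ be the $s$-th arc. Every arc under it comes earlier, so $j-i\le2s-1$. If it is marked, then it lies under no arc and no free point precedes it. In that case $j=2s$, and $i+j\le4s-1$. Finally, a free point has degree at most $2n-1$.
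\end{proof}

\begin{cor}\label{cor:bounds}
Let $\g$ be classical, let $M$ be simple, and set $a=[\End V_\rho:M]$. For $u>0$, we have
\[
a\,u^{(\dim\g-n)/2}(1+u)^n\le P_M(u)\le a\prod_{s=1}^n(1+u^{2e_s+1}).
\]
\end{cor}

\begin{proof}
By Theorem~\ref{thm:ext}, $u^{-\dim\g/2}P_M(u)$ is a sum of $a$ products of the form $\prod_s(u^{d_s/2}+u^{-d_s/2})$. Each factor is a nondecreasing function of $d_s$, so Lemma~\ref{lem:dom} gives both bounds.
\end{proof}

\subsection{The $\rho$-decomposition of a determinantal ring}

\begin{thm}\label{thm:gen}
In case \textup{(G)}, let $\alpha$ have the parts $k-1,\ldots,1,0$ and $r$ further parts equal to $\lfloor k/2\rfloor$. Then
\[
\bigoplus_\pi W_\pi\cong\End S_\alpha V\qquad\text{and}\qquad\Tor^S_\bullet(R,\C)\cong(\End S_\alpha V)^{\oplus2^k}.
\]
\end{thm}

\begin{proof}
By Lemma~\ref{lem:cup}(1), the vector $\ep=(+,-,+,-,\ldots)$ lies in every $C(\pi)$. Thus $\bigoplus_\pi W_\pi\cong T(\ep)$.

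For this vector, $a_\bullet=b_\bullet=(k-2,k-4,\ldots)$ has $\lfloor k/2\rfloor$ terms, and $(a_\bullet\mid a_\bullet)$ is the staircase $(k-1,\ldots,1)$. Adding $r$ to each leg inserts $r$ rows of length $\lfloor k/2\rfloor$. Hence $\la=\mu=\alpha$. Since every diagram has $k$ arcs, Theorem~\ref{thm:syz} at $t=q=1$ gives the second assertion.
\end{proof}

\subsection{Total Betti numbers}\label{subsec:total}

We turn to cases (P) and (S). Let $Y$ and $Y_0$ be the sets of positive and of nonnegative elements of $\{c-1,\ldots,1-c\}$. For $\eta=\pm1$, put
\[
X^\eta:=\{x_j\mid(-1)^{j+2c}=\eta\}.
\]
Let $v(\ell)$ be a column vector of length $N$ depending on a number $\ell$, and set $v^\pm(\ell):=\frac12(v(\ell)\pm v(-\ell))$. If $\ell_1>\cdots>\ell_N$ are the numbers in~\eqref{eqn:Prow}, define
\[
\Delta(\ep):=\det\bigl(v(\ell_1),\ldots,v(\ell_N)\bigr).
\]

\begin{lem}\label{lem:det}
Let $\ep^-$ be the number of minus signs in $\ep$. Then $\sum_\ep\eta^{\ep^-}\Delta(\ep)$ is $2^{k+|Y|}$ times the determinant with columns
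\[
v^+(x)\quad(x\in Y_0\cup X^\eta),\qquad v^-(x)\quad(x\in Y\cup X^{-\eta}).
\]
Here the columns indexed by $x_k,\ldots,x_1$ come first and in this order, and the order of the others does not depend on $\eta$.
\end{lem}

\begin{proof}
Consider the list $\ep_kx_k,\ldots,\ep_1x_1,c-1,\ldots,1-c$. The entry $\ep_jx_j$ is followed by $j+2c-2$ entries. It exceeds all of them if $\ep_j=+$, and is less than all of them if $\ep_j=-$. Sorting the list therefore contributes the sign $(-1)^{j+2c}$ for each $j$ with $\ep_j=-$.

By multilinearity, the sum is the determinant with columns
\[
v(x_j)+\eta(-1)^{j+2c}v(-x_j)\qquad(j=k,\ldots,1),
\]
followed by $v(c-1),\ldots,v(1-c)$. For $y\in Y$, column operations replace the pair $v(y),v(-y)$ by $v^-(y),2v^+(y)$.
\end{proof}

For a finite set $X$ of nonnegative numbers, put
\[
D^+(X):=\prod_{x<x'}(x'^2-x^2),\qquad D^-(X):=D^+(X)\prod_xx,
\]
with products over the elements of $X$. We define
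\[
\Pi^\eta:=2^{k+|Y|}\,\frac{D^+(Y_0\cup X^\eta)\,D^-(Y\cup X^{-\eta})}{0!\,1!\cdots(N-1)!}.
\]

\begin{prop}\label{prop:total}
The total Betti number $\dim\Tor^S_\bullet(R,\C)$ equals $\Pi^+$ in case \textup{(P)}. In case \textup{(S)}, it equals $\frac12\Pi^+$ if $k$ is odd, and $\frac12\bigl(\Pi^++(-1)^{k/2}\Pi^-\bigr)$ if $k$ is even.
\end{prop}

\begin{proof}
Take $v(\ell)=(\ell^{N-1},\ldots,\ell,1)^{\mathsf T}$. By Weyl's dimension formula, $\dim T(\ep)$ is $\Delta(\ep)$ divided by $0!\cdots(N-1)!$. Set $\Sigma^\eta:=\sum_\ep\eta^{\ep^-}\dim T(\ep)$.

The columns $v^+$ are supported on the $\lceil N/2\rceil$ rows with even exponent, and the columns $v^-$ on the other rows. Thus the determinant in Lemma~\ref{lem:det} vanishes unless $|Y_0\cup X^\eta|=\lceil N/2\rceil$. When this equality holds, it splits into two Vandermonde determinants, and $\Sigma^\eta=\pm\Pi^\eta$. Since $\Sigma^+>0$, the equality holds for $\eta=1$, and $\Sigma^+=\Pi^+$.

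If $k$ is odd, then $|X^-|\ne|X^+|$, so $\Sigma^-=0$. If $k$ is even, exchange the columns indexed by $x_{2i-1}$ and $x_{2i}$, for all $i$, in the matrix for $\eta=-1$. The result has the same pattern of columns $v^+$ and $v^-$ as the matrix for $\eta=1$. Within each kind of column, the arguments also have the same relative order. Hence $\Sigma^-=(-1)^{k/2}\Pi^-$.

By Theorem~\ref{thm:res}, the total Betti number is $\Sigma^+$ in case~(P) and $\frac12(\Sigma^++(-1)^k\Sigma^-)$ in case~(S).
\end{proof}

For the quadratic Veronese embedding of $\mathbb P^3$, this gives $\frac12(420+100)=260$, which is the sum of the Betti numbers $1,20,64,90,64,20,1$.

\begin{thm}\label{thm:pf}
In case \textup{(P)} with $N=2n$, let $\delta=(n-p-1,\ldots,1,0,\ldots,0)$. Then
\[
\bigoplus_\pi W_\pi\cong\End V_\delta\qquad\text{and}\qquad\Tor^S_\bullet(R,\C)\cong(\End V_\delta)^{\oplus2^{n-p}}.
\]
\end{thm}

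\begin{proof}
Take $v(\ell)=(z_1^\ell,\ldots,z_n^\ell,z_1^{-\ell},\ldots,z_n^{-\ell})^{\mathsf T}$. The character of $T(\ep)$ on the maximal torus of $H$ is $\Delta(\ep)/\Delta_0$, where $\Delta_0:=\det(v(N-1),\ldots,v(0))$. Put
\[
Z_p:=Y_0\cup X^+=\{0,1,\ldots,p\}\cup\{p+2,p+4,\ldots,2n-2-p\}.
\]
Then $Y\cup X^-=Z_p+1$. Adding and subtracting the rows for $z_i$ and $z_i^{-1}$ in Lemma~\ref{lem:det}, we obtain
\[
\Delta_0\ch\Tor^S_\bullet(R,\C)=\pm2^{k+p+n}A_pB_p,
\]
where
\[
A_p:=\det\Bigl(\tfrac{z_i^x+z_i^{-x}}2\Bigr)_{i\le n,\ x\in Z_p},\qquad
B_p:=\det\Bigl(\tfrac{z_i^{x+1}-z_i^{-x-1}}2\Bigr)_{i\le n,\ x\in Z_p}.
\]

We have $z^{x+1}-z^{-x-1}=(z-z^{-1})(z^x+z^{x-2}+\cdots+z^{-x})$. The set $Z_p$ contains $0$, and contains $x-2$ whenever it contains some $x\ge2$. Column operations therefore give $B_p=\frac12A_p\prod_i(z_i-z_i^{-1})$. As $k+p=2n-1-p$, it follows that
\[
\ch\Tor^S_\bullet(R,\C)=\pm2^{-p}A_p^2\,\Gamma
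\]
for a function $\Gamma$ independent of $p$.

For $p=n-1$, the ring $R$ is the Pfaffian hypersurface, and the left-hand side is $2$. Hence, for every $p$, it equals $\pm2^{n-p}(A_p/A_{n-1})^2$. By Weyl's character formula, $A_p/A_{n-1}=\ch V_\delta$, and $V_\delta$ is self-dual. Evaluation at the identity shows that the sign is positive. This proves the second assertion. The first follows from Theorem~\ref{thm:syz}, because every diagram has $n-p-1$ arcs and one free point.
\end{proof}

\end{document}
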